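\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\ensuremath{\mathrm{K}}}
\newcommand{\KD}{\ensuremath{\mathrm{KD}}}
\newcommand{\F}{\ensuremath{\mathcal F}}
\newcommand{\PTIME}{\ensuremath{\mathrm{P}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\CONP}{\ensuremath{\mathrm{coNP}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\cl}[1]{\mathrm{#1}}
\newcommand{\fsat}[2]{#1\text{-}\mathsf{FSAT}^{k}_{#2}(B)}
\newcommand{\csat}[2]{#1\text{-}\mathsf{CSAT}^{k}_{#2}(B)}

\title{A Short Proof of the Trichotomy for\\ Generalized Modal Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Modal satisfiability can become easier when only some propositional operators
are allowed. Hemaspaandra, Schnoor, and Schnoor showed that for each finite set
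of operators, the problem for the logic \K\ is \PSPACE-complete,
\CONP-complete, or in \PTIME. We give a short proof of their classification.
It covers formulas and circuits, any number of modalities, and each choice of
modal operators, and it also yields their dichotomy for \KD. All lower bounds
come from a single variable-free formula. We assume only the completeness of
satisfiability and of quantified Boolean formulas. In particular, we use
neither Post's lattice nor any earlier complexity result on modal logic.
\end{abstract}

\section{Introduction}

Modal logics are used to reason about knowledge, programs, and terminologies,
and many of these uses rest on testing satisfiability. For the basic logic \K,
this problem is \PSPACE-complete, with one modality~\cite{lad77} as well as
with several~\cite{hamo92}. One would therefore like to know which parts of the
language cause the hardness.

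A systematic way to ask this is to fix a finite set $B$ of Boolean functions
and to admit only these as propositional operators. For propositional logic,
Lewis~\cite{lew79} proved that satisfiability is \NP-complete if $B$ expresses
$x\wedge\neg y$, and in \PTIME\ if it does not. For modal logic,
Hemaspaandra~\cite{hem01} classified the fragments given by the usual
connectives, building on work on description logics~\cite{ss91,don92}.
Hemaspaandra, Schnoor, and Schnoor~\cite{hss}, extending joint work with
Bauland~\cite{bhss06}, then settled the question for every $B$. They obtained a
trichotomy for \K\ and a dichotomy for \KD. See~\cite{survey} for a recent
survey of the area.

Their proof combines several substantial results. The case distinction is read
off Post's lattice~\cite{pos41}. The lower bounds start from three separate
theorems: Ladner's, and Hemaspaandra's for the operators $\{\wedge,\vee,0\}$
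and for $\{\wedge,0\}$. These are transferred to arbitrary $B$ by means of
read-once representations of the connectives~\cite{lew79,sch07}. The \PSPACE\
upper bound is reduced to the algorithms of~\cite{lad77,hamo92}. Exclusive-or
is handled by a procedure that rewrites circuits, whose correctness is shown
through a minimal counterexample. We know of no later proof of the
classification.

The proof given here is direct. Its main ingredient is a formula that turns the
truth of a quantified Boolean formula into the existence of a long path
(Lemma~\ref{lem:path}). The formula has no variables and no negation, and it
needs disjunction only for universal quantifiers. It thus replaces all three
hardness theorems at once. Moreover, its Boolean operators are nested only to
logarithmic depth, so they can be replaced by arbitrary $B$-formulas, and
read-once representations are not needed. For the upper bounds, one recursion
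gives membership in both \PSPACE\ and \CONP, one evaluation rule covers the
tractable monotone cases, and exclusive-or is decided by computing coordinates
in a vector space. The little that we need about clones is proved in
Lemma~\ref{lem:clones}.

Several ideas are borrowed. Forcing a path into a boxed $0$ by strings of boxes
and diamonds goes back to Donini et al.~\cite{don92}, and conjuncts that make a
model branch level by level occur in~\cite{lad77,ss91,hem01}. Hardness of the
variable-free fragment of \K\ is known~\cite{hem01,cr03}; the proof
in~\cite{hem01} proceeds through Halpern's theorem on formulas with one
variable~\cite{hal95}. Simulating the constant $1$ by a variable is Lewis's
device~\cite{lew79}. Our recursion is the usual tableau method~\cite{lad77},
and Lemma~\ref{lem:clones} uses the standard steps in the proof of Post's
completeness criterion (see~\cite{lau06}). From~\cite{hss} we take the use of
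balanced conjunctions and of one-world models, as well as the choice of a
minimal formula in Lemma~\ref{lem:indep}. Each of these ideas is carried out in
full where we use it.

Section~\ref{sec:prelim} contains the definitions and the facts about Boolean
functions. In Section~\ref{sec:sat} we state and prove the two classifications.
Section~\ref{sec:concl} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modal Logic}

Fix $k\ge1$. A \emph{model} consists of a non-empty set of worlds, $k$ binary
successor relations on it, and a truth assignment for each world. The formula
$\Diamond_i\varphi$ holds at a world if $\varphi$ holds at some $i$-successor,
and $\Box_i\varphi$ holds if $\varphi$ holds at all $i$-successors. Every model
is a \emph{\K-model}. A \emph{\KD-model} is one in which each world has an
$i$-successor for each $i$. Throughout, \F\ is \K\ or \KD, and satisfiability,
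validity, implication, and equivalence ($\equiv$) refer to \F-models. The
\emph{reflexive singleton} has one world, which is its own $i$-successor for
all $i$. The \emph{irreflexive singleton} has one world and no successors.

We often build a model by adding a \emph{new root}. For each $i$, let $S_i$ be
a finite set of worlds, each given with its own \F-model. If $\F=\KD$, we
require $S_i\neq\emptyset$. Form the disjoint union of these models, and add a
world that has any chosen assignment and has $S_i$ as its set of
$i$-successors. The result is an \F-model, and truth at the old worlds is
unaffected.

\subsection{Formulas, Circuits, and Problem Definitions}

Let $B$ be a finite set of Boolean functions, and let
$M\subseteq\{\Box,\Diamond\}$. A \emph{modal $B$-circuit} over $M$ is an
acyclic circuit with one output gate. Its gates are variables, functions from
$B$, and unary operators $O_i$ with $O\in M$ and $1\le i\le k$. It is a
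\emph{$B$-formula} if each gate has fan-out at most one. We identify a gate
with the formula that it computes. Its \emph{modal depth} is the largest number
of modal gates on a path ending in it.

The problem $\csat{\F}{M}$ asks whether a given $B$-circuit over $M$ is
\F-satisfiable, and $\fsat{\F}{M}$ is its restriction to formulas. So we prove
upper bounds for circuits and lower bounds for formulas. Hardness always refers
to logspace many-one reductions.

\subsection{Clones}

The \emph{clone} $[B]$ consists of the functions computed by propositional
$B$-formulas. Here constants are regarded as constant functions of one
variable. The following clones occur in the classification.
\[
\begin{array}{l@{\qquad}l}
\cl R_1=\{f\mid f(1,\dots,1)=1\} &
\cl D=\{f\mid f(\neg x_1,\dots,\neg x_n)=\neg f(x_1,\dots,x_n)\}\\
\cl L=[\oplus,1]\ \text{(linear functions)} &
\cl M=[\wedge,\vee,0,1]\ \text{(monotone functions)}\\
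\cl V=[\vee,0,1] & \cl E=[\wedge,0,1],\quad \cl E_0=[\wedge,0]\\
\cl S_1=[x\wedge\neg y] & \cl S_{11}=\cl S_1\cap\cl M
\end{array}
\]
By induction on formulas, each function in $\cl S_1$ implies one of its
variables. The functions $0=x\wedge\neg x$,
$\ x\wedge y=x\wedge\neg(x\wedge\neg y)$, and
$x\wedge(y\vee z)=x\wedge\neg((x\wedge\neg y)\wedge\neg z)$ belong to
$\cl S_{11}$.

\begin{lemma}\label{lem:clones}
Suppose that $B$ is contained in none of $\cl R_1$, $\cl D$, $\cl V$, $\cl L$.
\begin{enumerate}
\item If $B\subseteq\cl M$, then $\cl E_0\subseteq[B]$. If in addition
$B\not\subseteq\cl E$, then $\cl S_{11}\subseteq[B]$.
\item If $B\not\subseteq\cl M$, then $\cl S_1\subseteq[B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show $0\in[B]$. For $f\in B\setminus\cl R_1$, the function
$f(x,\dots,x)$ is $0$ or $\neg x$. In the second case, take a function in
$B\setminus\cl D$. It has the same value at two complementary assignments, so
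substituting $x$ or $\neg x$ for each argument produces a constant. This
constant or its negation is $0$.

Next, replacing the constant $1$ in a formula by a new variable shows:
\begin{equation}\label{eq:one}
\text{for each $f\in[B\cup\{1\}]$ there is $f'\in[B]$ with
$f'(1,\vec x)=f(\vec x)$.}
\end{equation}

(1) A monotone function outside $\cl V$ has a minimal satisfying assignment
with at least two ones. Substitute $0$ at the zeros of this assignment, $x$ at
one of its ones, and $y$ at the remaining ones. By minimality the result is
$x\wedge y$, so $\cl E_0\subseteq[B]$. Dually, a monotone function outside
$\cl E$ yields $x\vee y\in[B\cup\{1\}]$, and then
$\cl M\subseteq[B\cup\{1\}]$. In this case, let $f\in\cl S_{11}$, and let $x_i$
be a variable that $f$ implies. With $f'$ from~(\ref{eq:one}), we get
$f(\vec x)=x_i\wedge f'(x_i,\vec x)\in[B]$.

(2) A non-monotone function becomes negation when all arguments but one are
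suitably fixed. Since $0\in[B]$, (\ref{eq:one}) gives $h\in[B]$ with
$h(1,y)=\neg y$. Now write a function in $B\setminus\cl L$ as a multilinear
polynomial over $\mathrm{GF}(2)$, and choose a shortest monomial of degree at
least two. Substitute $0$ for the variables outside this monomial, $x$ for one
variable in it, and $y$ for the others. We obtain a function
\[
g(x,y)=xy\oplus ax\oplus by\oplus c=(x\oplus b)(y\oplus a)\oplus(ab\oplus c)
\]
in $[B]$. If $1\in[B]$, then negation is in $[B]$, and negating the arguments
and the value of $g$ as needed gives $x\wedge\neg y$. If $1\notin[B]$, then
every function in $[B]$ vanishes at $(0,\dots,0)$. Hence $h(0,0)=0$, and $g$ is
one of $x\wedge y$, $\,x\wedge\neg y$, $\,\neg x\wedge y$, $\,x\vee y$. In these
four cases $x\wedge\neg y$ equals $g(x,h(x,y))$, $\,g(x,y)$, $\,g(y,x)$, and
$h(g(x,y),y)$, respectively.\qed
\end{proof}

To pass from a finite set $G\subseteq[B]$ to $B$, we replace each function in
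$G$ by a fixed $B$-formula. For circuits this takes polynomial time. For
formulas we use the following observation.

\begin{lemma}\label{lem:subst}
Let $G\subseteq[B]$ be finite. Modal $G$-formulas of size $N$ with $O(\log N)$
Boolean operators on each branch can be converted in logarithmic space into
equivalent $B$-formulas with the same modal operators.
\end{lemma}

\begin{proof}
Each replacement copies its arguments a bounded number of times, so the size
grows by a factor $2^{O(\log N)}$. The output is written by a depth-first
traversal. It stores the current node of the input and, for each Boolean
operator above this node, a position in the fixed replacement formula. This
takes $O(\log N)$ bits.\qed
\end{proof}

\section{The Satisfiability Problem}\label{sec:sat}

We can now state the two classifications of~\cite{hss}. In both, $B$ is a
finite set of Boolean functions, $k\ge1$, and
$\emptyset\neq M\subseteq\{\Box,\Diamond\}$.

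\begin{theorem}\label{thm:K}
The following holds for both $\fsat{\K}{M}$ and $\csat{\K}{M}$.
\begin{enumerate}
\item If $B$ is contained in $\cl R_1$, $\cl D$, $\cl V$, or $\cl L$, the
problem is in \PTIME.
\item If $\cl E_0\subseteq[B]\subseteq\cl E$, it is \CONP-complete for $|M|=2$,
and in \PTIME\ for $|M|=1$.
\item If $\cl S_{11}\subseteq[B]\subseteq\cl M$, it is \PSPACE-complete for
$|M|=2$, and in \PTIME\ for $|M|=1$.
\item In all remaining cases $\cl S_1\subseteq[B]$, and it is \PSPACE-complete.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:KD}
If $B$ is contained in $\cl R_1$, $\cl D$, $\cl M$, or $\cl L$, then
$\fsat{\KD}{M}$ and $\csat{\KD}{M}$ are in \PTIME. In all remaining cases
$\cl S_1\subseteq[B]$, and both problems are \PSPACE-complete.
\end{theorem}

Since $\cl V,\cl E\subseteq\cl M$, Lemma~\ref{lem:clones} shows that
$\cl S_1\subseteq[B]$ in the remaining cases of either theorem. Membership in
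\PSPACE\ and \CONP\ is Theorem~\ref{thm:upper}, the lower bounds are
Theorems~\ref{thm:monhard} and~\ref{thm:s1hard}, and the polynomial cases are
Theorems~\ref{thm:easy} and~\ref{thm:linear}.

\subsection{General Upper Bounds}

\begin{theorem}\label{thm:upper}
$\csat{\F}{M}$ is in \PSPACE. If $B\subseteq\cl E$, it is in \CONP.
\end{theorem}

\begin{proof}
Rewrite the circuit over literals, $0,1,\wedge,\vee,\Box_i,\Diamond_i$. This is
possible in polynomial time by keeping, with each gate, a second gate for its
negation. If $B\subseteq\cl E$, rewrite it without $\vee$.

We decide whether a set $\Gamma$ of gates can be satisfied at one world. An
\emph{expansion} $\Delta$ of $\Gamma$ is obtained by visiting the gates from the
output towards the inputs, and adding to the current set both arguments of each
$\wedge$-gate in it and one argument of each $\vee$-gate in it. Put
$\Delta_i=\{h\mid\Box_ih\in\Delta\}$. The \emph{$i$-demands} of $\Delta$ are the
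sets $\Delta_i\cup\{g\}$ with $\Diamond_ig\in\Delta$ and, if $\F=\KD$, also
$\Delta_i$ itself.

Then $\Gamma$ is satisfiable if and only if some expansion contains neither $0$
nor two complementary literals and has only satisfiable demands. Indeed, given
a world satisfying $\Gamma$, choose a true argument at each $\vee$-gate; the
demands are then satisfied at successors. Conversely, let $S_i$ consist of one
satisfying world for each $i$-demand, and add a new root at which the literals
in $\Delta$ are true. The modal gates in $\Delta$ hold at the root, and by
induction so does all of $\Delta$.

This is a recursive test, in which the empty set is accepted at once. The
maximal modal depth drops in each call on a non-empty demand, so the recursion
has linear depth and runs in polynomial space. Without $\vee$-gates the
expansion is unique. Unsatisfiability is then certified by one sequence of
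demands that leads to a rejected expansion.\qed
\end{proof}

\subsection{\PSPACE- and \CONP-Completeness}

Consider a quantified Boolean formula
\[
Q=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)
\]
with clauses $C_j$ and $n,m\ge1$. Deciding whether $Q$ is true is
\PSPACE-complete, and it is \NP-complete if all quantifiers are existential,
both under logspace reductions (see~\cite{pap94}). We need only one modality
and omit its index. In the models that we construct, all $k$ relations are
taken to be equal.

Let $\circ_i$ be $\wedge$ if $Q_i=\exists$, and $\vee$ if $Q_i=\forall$. For a
literal $\ell\in\{x_i,\neg x_i\}$, define
\[
\beta_\ell=\bigwedge_{j\,:\,\ell\in C_j}\Box^{\,n-i+j-1}\Diamond1,
\]
where the empty conjunction is $1$, and let
\[
\Phi=\Box^{\,n+m}0\ \wedge\ \bigwedge_{i=1}^n\Box^{\,i-1}
\bigl(\Diamond\beta_{x_i}\circ_i\Diamond\beta_{\neg x_i}\bigr).
\]
The first $n$ steps of a path select literals. A selected literal in $C_j$
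guarantees that step $n+j$ can be taken, while the first conjunct forbids step
$n+m$.

\begin{lemma}\label{lem:path}
$\Phi$ is \K-satisfiable if and only if $Q$ is false.
\end{lemma}

\begin{proof}
Call a sequence $(\ell_1,\dots,\ell_i)$ with $\ell_p\in\{x_p,\neg x_p\}$
\emph{winning} if $Q$ is true after these literals are set to true and the first
$i$ quantifiers are removed. Call it \emph{losing} otherwise.

Suppose that $Q$ is true and $w_0$ satisfies $\Phi$. We build a path
$w_0,\dots,w_n$ and a winning sequence $(\ell_1,\dots,\ell_n)$ such that $w_i$
satisfies $\beta_{\ell_i}$. The world $w_{i-1}$ satisfies
$\Diamond\beta_{x_i}\circ_i\Diamond\beta_{\neg x_i}$. If $Q_i=\exists$, both
diamonds hold and some literal keeps the sequence winning. If $Q_i=\forall$,
some diamond holds and both literals keep it winning. In either case we find
$\ell_i$ and $w_i$. Now let $j=1,\dots,m$ in turn. The clause $C_j$ contains
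some $\ell_i$, and $w_{n+j-1}$ lies $n-i+j-1$ steps after $w_i$. Since $w_i$
satisfies $\beta_{\ell_i}$, the world $w_{n+j-1}$ has a successor $w_{n+j}$.
The resulting path of length $n+m$ contradicts $\Box^{n+m}0$.

Suppose that $Q$ is false. Form a tree whose root is the empty sequence, in
which the successors of a sequence are its losing extensions by one literal.
Each sequence $s$ of length $n$ in the tree falsifies some clause $C_{r(s)}$.
Attach to $s$ a path that ends at depth $n+r(s)-1$. No world has depth $n+m$, so
the root satisfies $\Box^{n+m}0$. For $i\le n$, a world of depth $i-1$ has both
extensions as successors if $Q_i=\exists$, and at least one if $Q_i=\forall$. It
therefore remains to show that each world $(\ell_1,\dots,\ell_i)$ satisfies
$\beta_{\ell_i}$. Let $\ell_i\in C_j$, and let $w$ be $n-i+j-1$ steps below this
world. Then $w$ has depth $n+j-1$ and lies on the path that starts at some
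sequence $s$ of length $n$ containing $\ell_i$. As $s$ satisfies $C_j$, we have
$r(s)\neq j$. So the path does not end at $w$, and $w$ satisfies
$\Diamond1$.\qed
\end{proof}

We write all long conjunctions as balanced binary trees. Then $\Phi$ is
computable in logarithmic space, and each of its branches has $O(\log(n+m))$
Boolean operators and at most four \emph{blocks} $\Box^r$ or $\Diamond$. The
translations below add a bounded number of Boolean operators for each operator
or block, and at most one further balanced conjunction. Hence
Lemma~\ref{lem:subst} applies to them, and it is enough to use operators from
$[B]$.

\begin{theorem}\label{thm:monhard}
$\fsat{\K}{\{\Box,\Diamond\}}$ is \PSPACE-hard if $\cl S_{11}\subseteq[B]$, and
\CONP-hard if $\cl E_0\subseteq[B]$.
\end{theorem}

\begin{proof}
Let $t$ be a variable. In $\Phi$, replace $1$ by $t$, and each $\psi\vee\chi$ by
$t\wedge(\psi\vee\chi)$. By monotonicity the new formula implies $\Phi$, and the
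two agree in models where $t$ is true everywhere. So it is satisfiable exactly
if $Q$ is false. Its operators $0$, $x\wedge y$, and $x\wedge(y\vee z)$ lie in
$\cl S_{11}$. If all quantifiers are existential, only the first two occur, and
these lie in $\cl E_0$.\qed
\end{proof}

\begin{theorem}\label{thm:s1hard}
If $\cl S_1\subseteq[B]$ and $M\neq\emptyset$, then $\fsat{\F}{M}$ is
\PSPACE-hard.
\end{theorem}

\begin{proof}
Assume first that $\Diamond\in M$. We relativize $\Phi$ to the
\emph{$t$-worlds}, those where the variable $t$ is true, and translate each
block as a whole:
\[
\begin{array}{r@{\;}l@{\qquad}r@{\;}l}
0^*&=0, & 1^*&=t,\\
(\psi\wedge\chi)^*&=\psi^*\wedge\chi^*, &
(\psi\vee\chi)^*&=t\wedge(\psi^*\vee\chi^*),\\
(\Diamond\psi)^*&=t\wedge\Diamond\psi^*, &
(\Box^r\psi)^*&=t\wedge\neg\Diamond^r(t\wedge\neg\psi^*).
\end{array}
\]
All Boolean operators used here lie in $\cl S_1$, and every $\psi^*$ implies
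$t$.

In any model, a world that satisfies $\psi^*$ satisfies $\psi$ in the submodel
consisting of the $t$-worlds. This follows by induction. For a diamond, the
successor satisfying $\psi^*$ is a $t$-world. For a block $\Box^r$, a path of
length $r$ in the submodel is also a path in the model and ends at a $t$-world,
which must therefore satisfy $\psi^*$. Thus $\Phi$ is \K-satisfiable if $\Phi^*$
is \F-satisfiable.

Conversely, take a model of $\Phi$ and make $t$ true everywhere. Add one world
where $t$ is false, and make it a successor of every world, including itself.
This is a \KD-model. The new world satisfies neither $t$ nor any $\psi^*$, and a
path that enters it stays there. By induction, $\psi^*$ holds at an old world
exactly if $\psi$ held there before. So $\Phi^*$ is \F-satisfiable, and
Lemma~\ref{lem:path} gives the reduction.

Now let $M=\{\Box\}$, and let $u$ be a second variable. Replace each block
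$\Diamond^r\chi$ in $\Phi^*$, including those with $r=1$, by
$u\wedge\neg\Box^r(u\wedge\neg\chi)$, and add the conjunct
$\bigwedge_{i=0}^{n+m}\Box^iu$. The modal depth of $\Phi^*$ is $n+m$, so the
replacements do not change its value at a world where this conjunct holds. Since
$u$ can be made true everywhere, the new formula is \F-satisfiable exactly if
$\Phi^*$ is.\qed
\end{proof}

The relativization serves a purpose even for \K. The arXiv version of~\cite{hss}
simulates the constant $1$ by adding conjuncts $\Box^it$ for every choice of
$M$. With $M=\{\Diamond\}$ and $B=\{x\wedge\neg y\}$, these cannot be enforced:
adding a dead-end successor where all variables are false changes the value of
no formula. The translation $\Phi^*$ does not need them.

\subsection{Polynomial Time}

\begin{theorem}\label{thm:easy}
$\csat{\F}{M}$ is in \PTIME\ if $B\subseteq\cl R_1$, $B\subseteq\cl D$, or
$B\subseteq\cl V$. It is also in \PTIME\ if $B\subseteq\cl M$ and either
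$\F=\KD$ or $|M|=1$.
\end{theorem}

\begin{proof}
In the reflexive singleton the modal operators act as the identity, so a
$B$-circuit computes a function in $[B]$. A function in $\cl R_1$ or $\cl D$ is
true at $(1,\dots,1)$ or at $(0,\dots,0)$. In the first two cases, every circuit
is therefore satisfiable.

In the other cases $B$ is monotone. Assign a bit $v(g)$ to each gate as follows.
Variables receive $1$, Boolean gates apply their function, and
\[
v(\Diamond_ih)=v(h),\qquad
v(\Box_ih)=\begin{cases}1&\text{if }\F=\K,\\ v(h)&\text{if }\F=\KD.\end{cases}
\]
By induction and monotonicity, a gate $g$ that is true at some world has
$v(g)=1$. We show that, conversely, $v(g)=1$ implies that $g$ is satisfiable. If
$\F=\KD$ or no box occurs, then $v$ gives the truth values in the reflexive
singleton with all variables true. If $\F=\K$ and no diamond occurs, the same
holds for the irreflexive singleton. If $\F=\K$ and $B\subseteq\cl V$, use
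induction: a disjunction is satisfiable if one of its arguments is,
$\Diamond_ih$ is satisfiable if $h$ is, and $\Box_ih$ is always satisfiable. So
it suffices to compute $v$ at the output gate.\qed
\end{proof}

Only the linear functions are left. Formulas up to equivalence form a vector
space over $\mathrm{GF}(2)$ with addition $\oplus$. We show that diamonds are
linearly independent in this space unless there is an obvious reason for them
not to be. Call a formula \emph{proper} if it is satisfiable and, in the case
$\F=\KD$, not valid. Call a finite set $A$ of formulas \emph{admissible} if
\begin{itemize}
\item each member is $1$, a variable, or of the form $\Diamond_i\psi$ with
$\psi$ proper, and
\item $\psi\not\equiv\chi$ for any two distinct members $\Diamond_i\psi$ and
$\Diamond_i\chi$ with the same index.
\end{itemize}

\begin{lemma}\label{lem:indep}
Every admissible set is linearly independent.
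\end{lemma}

\begin{proof}
We must show that the sum of any non-empty subset is satisfiable. This is clear
for the subset $\{1\}$. For any other subset, we find two worlds at which
exactly one summand differs. If some summand is a variable, take any new root
and flip this variable there.

Otherwise, choose an index $i$ that occurs, and let
$\Diamond_i\psi_0,\dots,\Diamond_i\psi_r$ be all summands with this index. The
$\psi_j$ are pairwise inequivalent, so implication orders them partially. Number
them so that none of $\psi_1,\dots,\psi_r$ implies $\psi_0$. Let $S_i$ consist
of a world satisfying $\psi_j\wedge\neg\psi_0$ for each $j\ge1$ and, if
$\F=\KD$, a further world satisfying $\neg\psi_0$. Fix the other successor sets
and the assignment in any permitted way. At the new root, $\Diamond_i\psi_0$ is
false and $\Diamond_i\psi_1,\dots,\Diamond_i\psi_r$ are true. Adding to $S_i$ a
world that satisfies $\psi_0$ makes $\Diamond_i\psi_0$ true and changes no other
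summand.\qed
\end{proof}

\begin{theorem}\label{thm:linear}
If $B\subseteq\cl L$, then $\csat{\F}{M}$ is in \PTIME.
\end{theorem}

\begin{proof}
Since $\Box_i\psi\equiv1\oplus\Diamond_i(1\oplus\psi)$, we may assume that the
circuit uses only $\oplus$, $1$, and diamonds. We process the gates from the
inputs to the output. We maintain an admissible set $A$, which initially
consists of $1$ and the variables, and for each processed gate $g$ a set
$c(g)\subseteq A$ whose sum is equivalent to $g$. By Lemma~\ref{lem:indep},
processed gates are equivalent exactly if they have the same set. Likewise, $g$
is unsatisfiable exactly if $c(g)=\emptyset$, and valid exactly if
$c(g)=\{1\}$.

For a variable or the constant $1$, let $c(g)=\{g\}$. For a $\oplus$-gate, take
the symmetric difference of the sets of its arguments. For $g=\Diamond_ih$,
apply the first rule that fits:
\begin{enumerate}
\item If $c(h)=\emptyset$, or if $\F=\KD$ and $c(h)=\{1\}$, let $c(g)=c(h)$.
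\item If $A$ contains a gate $g'=\Diamond_ih'$ with $c(h')=c(h)$, let
$c(g)=\{g'\}$.
\item Otherwise, add $g$ to $A$ and let $c(g)=\{g\}$.
\end{enumerate}
The first rule is correct because $\Diamond_i0\equiv0$ and, in \KD,
$\Diamond_i1\equiv1$. The second is correct because $h'\equiv h$. When the third
applies, $h$ is proper and is inequivalent to every $h'$ with
$\Diamond_ih'\in A$, so $A$ stays admissible. The members of $A$ are stored as
pointers to gates, and each gate adds at most one. Hence the procedure takes
polynomial time. The circuit is satisfiable exactly if the set of its output
gate is non-empty.\qed
\end{proof}

This completes the proofs of Theorems~\ref{thm:K} and~\ref{thm:KD}.

\section{Conclusion}\label{sec:concl}

We have derived the classifications for \K\ and \KD\ directly from the
completeness of satisfiability and of quantified Boolean formulas. The proof
also shows that all lower bounds hold for formulas with at most two variables.
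The classifications for validity follow by the duality noted in~\cite{hss}: a
circuit is valid exactly if it becomes unsatisfiable when each Boolean function
is replaced by its dual and boxes are exchanged with diamonds.

We have not treated the partial classifications that~\cite{hss} gives for
$\mathrm T$, $\mathrm{S4}$, and $\mathrm{S5}$. They leave the linear case open,
and Lemma~\ref{lem:indep} does not extend to these logics. In reflexive models,
for example, $\Diamond(x\vee\neg\Diamond x)$ is valid although its argument is
not. Krebs and Meier~\cite{km25} have shown that the linear case is \NP-hard for
$\mathrm{S5}$ with two modalities. It would be interesting to know whether the
linear relations among diamonds can be computed efficiently in $\mathrm T$ or
$\mathrm{S4}$.

\end{document}
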